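\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Closest returns and affability \\
for extensions of product $\Z^2$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Matui's theorem that a Cantor minimal
$\Z^2$-system is affable if it factors onto a product of two
Cantor minimal $\Z$-systems. A single comparison of closest returns
replaces the inductive construction on Bratteli diagrams.
\end{abstract}

\section{Introduction}

This paper concerns the orbit equivalence of minimal $\Z^2$-actions
on a Cantor set with AF equivalence relations.
For $\Z$-actions such an orbit equivalence was found
by Giordano, Putnam and Skau \cite{GPS1}.
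Using their absorption theorem \cite{GPS2}, Matui \cite{M1} obtained one
for every minimal extension of a product of two Cantor minimal $\Z$-systems.
The result was later extended to all free minimal actions
of $\Z^2$ and $\Z^d$ \cite{GMPS1,GMPS3},
by means of nested tessellations
and the stronger absorption theorems of \cite{GMPS2,M2}.
See also \cite{AGL} for a geometric treatment of planar tilings
and \cite{Me} for a dynamical approach to absorption.
Our aim is to simplify the proof of Matui's theorem.
The only substantial result we quote is the original absorption theorem,
which \cite{M1} quotes as well.

The plan of the proof is due to Matui.
One finds an AF subrelation which divides the exceptional orbits
into eight classes, glues these in pairs by the absorption theorem,
and finishes with three more applications of that theorem.
Most of the work in \cite{M1} goes into the subrelation.
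It is built from Bratteli--Vershik models
and four recursively defined sequences of labels,
its classes are determined from the limits of the labels,
and it is then lifted to the extension.
We write down the classes directly, on the extension itself.
They are planes, half-planes and sectors defined by one inequality.
To see that the relation is AF, we only have to check that
the lattice edges joining different classes form a closed set,
and the other hypotheses of the absorption theorem
can be read off from the shape of the classes.
No diagrams, labels or lifting lemmas are needed.
For $\Z$-actions, the idea of obtaining an AF object
by cutting the orbits at a closed set goes back to Putnam \cite{P}.

We use the terminology of \cite{GPS2,GMPS1}.
A Cantor minimal $\Z^d$-system $(Y,\psi)$ is a free action of $\Z^d$
by homeomorphisms of a Cantor set with all orbits dense.
Its orbit relation $\cR_\psi$ is \'etale
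in the topology carried over from $Y\times\Z^d$
by $(y,a)\mapsto(y,\psi^a(y))$.
A factor map is a continuous equivariant map;
it is onto by minimality.
An \'etale equivalence relation is AF
if it is an increasing union of a sequence of compact open subrelations.
An equivalence relation is affable
if it is orbit equivalent to an AF relation or, equivalently,
if it admits an AF topology.
It is minimal if all its classes are dense.

Let $\cR$ be an \'etale equivalence relation on $Y$.
A probability measure is $\cR$-invariant if it is preserved
by every Borel bijection between Borel sets whose graph lies in $\cR$.
This notion does not depend on the topology of $\cR$.
A closed set $C\subset Y$ is $\cR$-thin
if it is null for every $\cR$-invariant probability measure.
It is $\cR$-\'etale if $\cR|C=\cR\cap(C\times C)$
is \'etale in the topology inherited from $\cR$.

\begin{thm}[Absorption theorem, {\cite[Theorem 4.18]{GPS2}}]\label{absorb}
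Let $\cR$ be a minimal AF equivalence relation on a Cantor set.
Let $C$ and $C^*$ be closed, $\cR$-\'etale and $\cR$-thin subsets
with $\cR\cap(C\times C^*)=\emptyset$.
Let $\gamma:C\to C^*$ be a homeomorphism such that
$\gamma\times\gamma$ maps $\cR|C$ homeomorphically onto $\cR|C^*$.
Then the equivalence relation generated by $\cR$
and the graph of $\gamma$ is affable.
\end{thm}

\section{Extensions of product systems}

In this section $(X_1,\phi_1)$ and $(X_2,\phi_2)$ are
Cantor minimal $\Z$-systems, and $(Y,\psi)$ is a Cantor minimal $\Z^2$-system
with a factor map $(\pi_1,\pi_2):Y\to X_1\times X_2$ onto their product.
Thus
\[ \pi_i\circ\psi^a=\phi_i^{a_i}\circ\pi_i
\qquad(a=(a_1,a_2)\in\Z^2,\ i=1,2). \]
Let $e_1,e_2$ be the standard basis of $\Z^2$ and write $\psi_i=\psi^{e_i}$.
Once a base point $y$ is chosen,
we identify its orbit with $\Z^2$ by $a\mapsto\psi^a(y)$.
Fix points $p_i\in X_i$ and define the closed sets
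\[ W_i=\pi_i^{-1}(p_i),\qquad D=W_1\cap W_2. \]
We call $W_1$ and $W_2$ the walls.
For $y\in W_i$, we have $\psi^a(y)\in W_i$ if and only if $a_i=0$.
So an orbit meets $W_1$ in one full column or not at all,
and it meets $W_2$ in one full row or not at all.

\begin{lem}\label{cut}
For $i=1,2$, let $F_i\subset Y$ be a closed set containing $W_i$.
The equivalence relation generated by the pairs $(y,\psi_i(y))$
with $y\notin F_i$, $i=1,2$,
is open in $\cR_\psi$ and is AF in the relative topology.
\end{lem}
\begin{proof}
Choose clopen sets $O_{i,1}\supset O_{i,2}\supset\cdots$
with intersection $F_i$, and let $\cR_k$ be generated by
the pairs $(y,\psi_i(y))$ with $y\notin O_{i,k}$.
The relation in the statement is the increasing union of the $\cR_k$.
We show that each $\cR_k$ is compact and open in $\cR_\psi$.

The set $V_i=X_i\setminus\pi_i(Y\setminus O_{i,k})$ is
an open neighborhood of $p_i$.
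By minimality there is $L$ such that, for $i=1,2$,
any $L$ consecutive points of a $\phi_i$-orbit include a point of $V_i$.
If $\phi_1^m(\pi_1(y))\in V_1$,
then the whole $m$-th column of the orbit of $y$ lies in $O_{1,k}$,
and no generator of $\cR_k$ joins it to the next column.
The same holds for rows.
Hence each $\cR_k$-class lies in an $L\times L$ square,
and any two of its points are joined by a path
of fewer than $L^2$ generators or their inverses.
For a fixed sequence of steps $\pm e_i$,
the starting points from which it gives such a path form a clopen set.
Therefore $\cR_k$ is a finite union of sets
$\{(y,\psi^a(y)):y\in A\}$ with $A$ clopen.
\end{proof}

Cutting along the walls alone would divide the orbit of a point of $D$
into four \emph{quadrants}, the products of $\{m\leq0\}$ or $\{m\geq1\}$
with $\{n\leq0\}$ or $\{n\geq1\}$.
Each quadrant borders both walls,
which prevents us from undoing the cuts with Theorem \ref{absorb}.
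We therefore divide each quadrant once more.

Fix a compatible metric $d_i$ on $X_i$
and record the closest returns of $p_i$ by
\[ r_i(m)=\min\{d_i(\phi_i^j(p_i),p_i):0<j<m\ \text{ or }\ m\leq j<0\}, \]
with $r_i(0)=r_i(1)=\infty$.
All other values are finite and positive.
As $m$ moves away from $\{0,1\}$ in either direction,
$r_i(m)$ is non-increasing, and it tends to zero
because both half-orbits of $p_i$ are dense.
Put
\[ H=\{(m,n)\in\Z^2:r_1(m)<r_2(n)\}. \]
The eight sets $Q\cap H$ and $Q\setminus H$, where $Q$ is a quadrant,
will be called \emph{sectors} (Figure \ref{fig}).
By the definition of $H$,
\begin{equation}\label{axes}
\begin{aligned}
(m,n)&\notin H&&\text{if }m\in\{0,1\},\\
(m,n)&\in H&&\text{if }m\notin\{0,1\}\text{ and }n\in\{0,1\}.
\end{aligned}
\end{equation}

\begin{figure}[ht]
\centering
\begin{picture}(220,144)(-110,-72)
\linethickness{1.2pt}
\put(-105,0){\line(1,0){210}}\put(0,-70){\line(0,1){140}}
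\thinlines
\put(6,-10){\line(0,1){20}}\put(-6,-10){\line(0,1){20}}
\multiput(6,-10)(0,20){2}{\line(1,0){16}}
\multiput(-22,-10)(0,20){2}{\line(1,0){16}}
\multiput(-22,10)(44,0){2}{\line(0,1){18}}
\multiput(-22,-28)(44,0){2}{\line(0,1){18}}
\multiput(22,-28)(0,56){2}{\line(1,0){30}}
\multiput(-52,-28)(0,56){2}{\line(1,0){30}}
\multiput(-52,28)(104,0){2}{\line(0,1){32}}
\multiput(-52,-60)(104,0){2}{\line(0,1){32}}
\multiput(52,-60)(0,120){2}{\line(1,0){53}}
\multiput(-105,-60)(0,120){2}{\line(1,0){53}}
\multiput(-83,18)(156,0){2}{$H$}
\multiput(-83,-26)(156,0){2}{$H$}
\end{picture}
\caption{The eight sectors. The thick lines are $m=1/2$ and $n=1/2$.}
\label{fig}
\end{figure}

We define $\cR\subset\cR_\psi$ by listing its classes.
\begin{itemize}
\item[(a)] An orbit which meets neither wall is a single class.
\item[(b)] An orbit which meets $W_i$ but not the other wall
is divided into the half-planes $\{a_i\leq0\}$ and $\{a_i\geq1\}$,
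with any of its points in $W_i$ as base point.
\item[(c)] An orbit which meets both walls
is divided into the eight sectors,
with its unique point in $D$ as base point.
\end{itemize}

\begin{lem}\label{AF}
The relation $\cR$ is open in $\cR_\psi$, AF and minimal.
\end{lem}
\begin{proof}
From a point of $Q\cap H$ we can move vertically to the row $n=0$ or $n=1$
without leaving $Q\cap H$, since $r_2$ does not decrease on the way.
Likewise, from a point of $Q\setminus H$ we can move horizontally
to the column $m=0$ or $m=1$.
By \eqref{axes}, each sector is therefore connected in the lattice.
So $\cR$ is generated by the pairs $(y,\psi_i(y))$ which it contains.
These are the pairs with $y$ outside
\[ F_i=W_i\cup\bigcup_{a\in\Sigma_i}\psi^a(D), \]
where $\Sigma_i$ is the set of $a\in\Z^2$
such that exactly one of $a$ and $a+e_i$ lies in $H$.

We claim that $F_i$ is closed.
Let $(m,n)\in\Sigma_1$.
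Then $r_1(m)\neq r_1(m+1)$, and the smaller of the two is at most $r_2(n)$.
The index sets defining these two minima differ only by $j=m$,
so the smaller one equals $d_1(\phi_1^m(p_1),p_1)$.
The same reasoning applies to $\Sigma_2$, and we obtain
\[ d_i(\pi_i(y),p_i)\leq\min\{r_1(a_1),r_2(a_2)\}
\qquad(a\in\Sigma_i,\ y\in\psi^a(D)). \]
The right-hand side tends to zero as $|a|\to\infty$.
Thus a convergent sequence in $F_i$ either has infinitely many terms
in one of the closed sets $W_i$ and $\psi^a(D)$, $a\in\Sigma_i$,
or is mapped by $\pi_i$ to a sequence converging to $p_i$.
In both cases its limit lies in $F_i$.
This proves the claim, and $\cR$ is open and AF by Lemma \ref{cut}.

For fixed $L$, the points $(m,n)$ with $|n|\leq L$ and $|m|$ large lie in $H$,
and those with $|m|\leq L$ and $|n|$ large lie outside $H$.
Hence every $\cR$-class contains arbitrarily large squares.
A non-empty open subset of $Y$ meets
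every sufficiently large square in every orbit,
because finitely many of its translates cover $Y$.
So $\cR$ is minimal.
\end{proof}

\begin{lem}\label{thin}
For all $a\in\Z^2$ and $i=1,2$,
the sets $\psi^a(D)$ and $\psi^a(W_i)$ are $\cR$-thin.
\end{lem}
\begin{proof}
Fix an $\cR$-invariant probability measure.
As $a$ runs through a sector, the sets $\psi^a(D)$ are
infinitely many disjoint sets of equal measure, by (c).
Hence $N=\bigcup_{a\in\Z^2}\psi^a(D)$ is null.
The sets $\psi_i^m(W_i\setminus N)$, $m\in\Z$, are also disjoint.
By (b), those with $m\leq0$ have equal measure,
and so do those with $m\geq1$.
They are therefore all null, and so is $\psi^a(W_i)=\psi_i^{a_i}(W_i)$.
\end{proof}

We now glue across the walls.
Choose a non-empty clopen set $U\subset X_1\setminus\{p_1,\phi_1(p_1)\}$
and put
\[ C_1=W_1,\qquad C_2=W_2\cap\pi_1^{-1}(U),\qquad C_i^*=\psi_i(C_i). \]
These four closed sets are pairwise disjoint.
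Let $C=C_1\cup C_2$ and $C^*=C_1^*\cup C_2^*$,
and let $\gamma:C\to C^*$ be the homeomorphism equal to $\psi_i$ on $C_i$.

\begin{lem}\label{glue}
The sets $C$ and $C^*$ are $\cR$-\'etale, $\cR\cap(C\times C^*)=\emptyset$,
and $\gamma\times\gamma$ maps $\cR|C$ homeomorphically onto $\cR|C^*$.
\end{lem}
\begin{proof}
An orbit of type (a) misses $C\cup C^*$.
An orbit of type (b) meets only $C_i$ and $C_i^*$,
and these lie in opposite half-planes.
In an orbit of type (c), the sets $C_1$ and $C_1^*$ are
the columns $m=0$ and $m=1$,
while $C_2$ and $C_2^*$ lie in the rows $n=0$ and $n=1$, off these columns.
By \eqref{axes}, $C_1\cup C_1^*$ lies outside $H$
and $C_2\cup C_2^*$ lies inside $H$.
No quadrant meets both $C_i$ and $C_i^*$.
Two points of $C_i$, or two points of $C_i^*$, are equivalent
exactly when they share a quadrant,
and $\gamma$ and $\gamma^{-1}$ preserve this condition.

Thus no $\cR$-class meets two of the sets $C_1,C_2,C_1^*,C_2^*$,
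and $\gamma\times\gamma$ is a bijection from $\cR|C$ onto $\cR|C^*$.
It sends $(y,\psi^a(y))$ to $(\gamma(y),\psi^a(\gamma(y)))$,
so it is a homeomorphism.

Finally, let $(y,\psi^a(y))\in\cR|C$.
Both points lie in the same $C_i$, so $a_i=0$ and $\psi^a(W_i)=W_i$.
Since $C_i$ is relatively open in both $W_i$ and $C$,
the map $\psi^a$ carries a neighborhood of $y$ in $C$
onto a neighborhood of $\psi^a(y)$ in $C$.
As $\cR$ is open in $\cR_\psi$, it follows that $\cR|C$ is \'etale.
So is the isomorphic relation $\cR|C^*$.
\end{proof}

The outcome of this section is the following.

\begin{thm}\label{summary}
The equivalence relation $\cS_0$ generated by $\cR$
and the graph of $\gamma$ is affable.
Every orbit which misses $D$ is a single $\cS_0$-class.
The orbit of $y\in D$ consists of exactly four $\cS_0$-classes,
represented by
\[ y,\qquad\psi^{(0,1)}(y),\qquad\psi^{(-1,0)}(y),\qquad\psi^{(2,0)}(y). \]
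\end{thm}
\begin{proof}
Lemmas \ref{AF}, \ref{thin} and \ref{glue} supply
the hypotheses of Theorem \ref{absorb}, so $\cS_0$ is affable.
Every half-orbit of $\phi_1$ meets $U$,
so every half-row in $W_2$ meets $C_2$.
Hence $\gamma$ joins the two half-planes of each orbit of type (b).
In an orbit of type (c), it joins the sectors in four pairs:
the two lower sectors outside $H$, the two upper sectors outside $H$,
the two left sectors in $H$, and the two right sectors in $H$.
By \eqref{axes}, these pairs contain
$(0,0)$, $(0,1)$, $(-1,0)$ and $(2,0)$, respectively.
\end{proof}

\section{The main result}

It remains to join the four classes in the orbits through $D$.
This last step is carried out as in \cite{M1}.

\begin{thm}[Matui \cite{M1}]
Let $(Y,\psi)$ be a Cantor minimal $\Z^2$-system.
If it has a factor which is conjugate to
a product of two Cantor minimal $\Z$-systems,
then $\cR_\psi$ is affable.
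\end{thm}
\begin{proof}
After composing the factor map with the conjugacy,
we are in the setting of Section 2.
Put $b_1=(0,1)$, $b_2=(-1,0)$ and $b_3=(2,0)$.
For $k=1,2,3$, let $D_k=\psi^{b_k}(D)$, and let $\cS_k$ be generated by
$\cS_{k-1}$ and the graph of $\psi^{b_k}:D\to D_k$.
By Theorem \ref{summary}, $\cS_0$ is affable and $\cS_3=\cR_\psi$.

Assume that $\cS_{k-1}$ is affable, and give it an AF topology.
Since it contains $\cR$, it is minimal
and its invariant measures are $\cR$-invariant.
So the disjoint closed sets $D$ and $D_k$ are $\cS_{k-1}$-thin
by Lemma \ref{thin}.
By Theorem \ref{summary},
no two distinct points of $D\cup D_k$ are $\cS_{k-1}$-equivalent.
Hence $\cS_{k-1}\cap(D\times D_k)$ is empty,
and $\cS_{k-1}|D$ and $\cS_{k-1}|D_k$ are the diagonals of $D$ and $D_k$.
In any \'etale topology,
$y\mapsto(y,y)$ is a homeomorphism of $Y$ onto the diagonal.
Therefore both restrictions are \'etale,
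and $\psi^{b_k}\times\psi^{b_k}$ is a homeomorphism between them.
By Theorem \ref{absorb}, $\cS_k$ is affable.
Taking $k=1,2,3$ in turn proves the theorem.
\end{proof}

\end{document}
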